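# Stability in a Single Chaotic Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trajectories of a chaotic system can remain insensitive to their initial conditions for a long time. For inertial particles in a one-dimensional random flow, this effect has been quantified by the entropy function $J(z)$ of the finite-time Lyapunov exponent, which is an average over flows. We prove that a single flow obeys a different law. Almost surely, the fraction of particles with exponent below $z\le0$ decays at the rate $\kappa-z$, where $\kappa$ is non-random and strictly larger than $J(0)$. The constant $\kappa$ is comparable to the Lyapunov exponent $\Lambda$, whereas $J(0)$ vanishes as $\Lambda^2$ at the transition to chaos. Near this transition, on the time scale $1/J(0)$, either almost all trajectories are stable or almost none are.

## Introduction

The subject of this Letter is a cloud of small heavy particles, all carried by the same random flow. Huber, Pradas, Pumir and Wilkinson [1] observed that the trajectories can gather into dense, long-lived clusters although the Lyapunov exponent $\Lambda$ is positive. They attributed this to the broad distribution of the finite-time Lyapunov exponent (FTLE), computed its entropy function $J(z)$ from a Schrödinger equation, and proposed $t^*=2/[J''(\Lambda)\Lambda^2]$ as the lifetime of islands of stability. Their simulated clusters belong to one flow, however, and $J$ is an average over all flows.

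The averaged problem is well developed. The underlying spectral problem has been studied in [2–4], and Meibohm, Gustavsson, Bec and Mehlig [5] showed that caustics make $J$ linear at sufficiently negative $z$. Similar linear branches arise from tangencies in deterministic maps [6]. For a single flow, these averages give only the bound that rare trajectories decay at least as fast as $J$ predicts. Large deviations in a single realisation have been treated for random systems with uniform expansion or specification [7,8], hypotheses which are not available here. They are known to differ from averaged ones for some random walks in random environments [9].

Our objective is to find how much of the phase space of one flow is stable. We show that (a) the entropy function of one flow is exactly linear over the whole stable range, and lies strictly above $J$; (b) the ratio of the two decay rates diverges at the transition to chaos; and (c) near the transition, the probability of stability at times of order $t^*$ is the probability that nearly the *entire* system is stable.

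## Distribution of sensitivity in one flow

The FTLE of a trajectory is
$$z(t)=t^{-1}\ln|\delta x_t|,\qquad \delta x_t=\partial x_t/\partial x_0. \tag{1}$$
Fix the flow, and let $f_t(z)$ be the fraction of particles with $z(t)\le z$. We define the entropy function of this flow by
$$I(z)=\sup\Big\{a:\ \int_0^\infty e^{at}f_t(z)\,dt<\infty\Big\}. \tag{2}$$
This is the exponential decay rate of $f_t(z)$ after averaging over unit time intervals. Angular brackets denote averages over flows. Applied to $\langle f_t(z)\rangle$ with $z<\Lambda$, the same formula gives $J(z)$, so $I\ge J$ almost surely.

The model is that of [1], with the damping rate set to one:
$$dx=v\,dt,\qquad dv=-v\,dt+U(x,dt). \tag{3}$$
Here $x$ lies on a circle of length $L$. The field $U$ is centred, Gaussian and Brownian in time, with $\langle U(x,dt)U(x',dt)\rangle=C(x-x')\,dt$. We take $C=\epsilon^2C_1$, where $C_1$ is any smooth even covariance with least period $L$ and $C_1''(0)=-2$. A periodised Gaussian is an example. This $\epsilon$ is the parameter of the Fokker–Planck equation in [1], and $\Lambda>0$ for $\epsilon>\epsilon_c\approx1.33$ [10]. We assume $\epsilon>\epsilon_c$ throughout.

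The particles start from the equilibrium distribution $\nu_0$, which is uniform in $x$ and Gaussian in $v$ with variance $C(0)/2$. We prove three results.

**(A)** There is a non-random constant $\kappa$ such that, for almost every flow,
$$I(z)=\kappa-z\quad\text{for all }z\le0,\qquad J(0)<\kappa\le\Lambda. \tag{4}$$

**(B)** There is a constant $c>0$, depending only on $C_1$, such that for all $\epsilon>\epsilon_c$
$$\kappa\ge c\Lambda. \tag{5}$$
Since $J(0)\sim1/t^*$ is of order $\Lambda^2$, the ratio $\kappa/J(0)$ diverges as $1/\Lambda$ when $\epsilon\downarrow\epsilon_c$.

**(C)** Fix $s>0$ and let $\epsilon\downarrow\epsilon_c$. Then, in distribution,
$$f_{st^*}(0)\ \longrightarrow\ \begin{cases}1&\text{with probability }\tfrac12\,\mathrm{erfc}\sqrt s,\\[2pt] 0&\text{otherwise.}\end{cases} \tag{6}$$

Call an initial distribution $\nu$ *admissible* if $\int e^{|v|/2}d\nu<\infty$. Particles released from rest are an example. For every admissible $\nu$ we obtain (C), together with $\kappa-z\le I(z)\le\Lambda-z$ for $z\le0$.

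## Large-deviation analysis

Equation (3) generates a smooth flow of diffeomorphisms [11]. Write $\xi=(x,v)$, let $A_t(\xi)$ be the Jacobian matrix, and let $R_t=A_te_1=(\delta x_t,\delta v_t)$. A tangent vector $V$ obeys
$$dV_1=V_2\,dt,\qquad dV_2=-V_2\,dt+V_1\,dB, \tag{7}$$
where $dB=\partial_xU(x_t,dt)$ is Brownian with variance $2\epsilon^2dt$. Because $C'(0)=0$, $B$ is independent of the Brownian motion $\int U(x_t,dt)$ which drives the particle. For fixed $\xi$, the matrix $A_t$ is therefore independent of the trajectory, and its law does not depend on $\xi$. Also $\det A_t=e^{-t}$.

We need some standard facts about (7). The direction $\theta\in[0,\pi)$ of $V$ satisfies Hörmander's condition, and can be steered to any value in any positive time. Hence, for each $k$ and any unit vector $e$, the operator $g\mapsto\langle|A_1e|^kg(\theta_1)\rangle$ has a smooth kernel, bounded uniformly in $e$. Also, a caustic (a zero of $V_1$) occurs within unit time with a probability bounded below uniformly in $e$.

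Under these conditions, the generator $\mathcal G$ of (7) has the following properties [12]. There is a convex analytic cumulant $\lambda(k)$, with $\lambda(0)=0$ and $\lambda'(0)=\Lambda$, and there are functions $h_k$ and $H$ such that
$$\mathcal Gh_k=\lambda(k)h_k,\qquad \mathcal GH=\Lambda. \tag{8}$$
Here $h_k/|V|^k>0$ and $H-\ln|V|$ are smooth functions of $\theta$. Thus $\langle|A_te|^k\rangle$ is within constant factors of $e^{t\lambda(k)}$. Moreover $dH=\Lambda\,dt+b\,dB$, where $b=V_1\partial_2H$ is a smooth function of $\theta$, and $\lambda''(0)>0$ is the stationary mean of $2\epsilon^2b^2$. These quantities and their derivatives are continuous in $\epsilon$, because the hypoelliptic estimates are locally uniform in the coefficients and the principal eigenvalue is simple.

The identity $\int|Ae_\theta|^kd\theta=(\det A)^{k+1}\int|Ae_\theta|^{-2-k}d\theta$ gives the known symmetry
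$$\lambda(k)=\lambda(-2-k)-k-1. \tag{9}$$
It follows that $\lambda(-2)=1$ and $\lambda'(-1)=-\frac12$. So $\lambda$ is strictly convex, $\lambda(-1)<\frac12$, and $\lambda$ has its minimum at some $k_0\in(-1,0)$. The averaged entropy function is [1,5]
$$J(z)=\sup_{k>-1}[kz-\lambda(k)],\qquad J(0)=-\lambda(k_0)>0. \tag{10}$$
It is strictly convex for $z>-\frac12$, and $J(z)\le J(0)-z$ for $z\le0$. Equation (4) therefore places $I$ strictly above $J$ at every $z\le0$.

We now construct the cumulant of one flow, for $-1<k\le0$. The letter $K$ denotes constants which may change from line to line. "With high probability" means with probability tending to one, and $X_t\doteq e^{\beta t}$ means that $t^{-1}\ln X_t\to\beta$ in probability along the integers. Bounds on conditional means will be turned into bounds holding with high probability by Markov's inequality, at a subexponential cost.

After unit time, $\xi_1$ is a Gaussian variable (wrapped in $x$) with mean velocity $v/e$. Together with the bounded angular kernel, this gives, for any $g\ge0$,
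$$\langle|A_1e|^kg(\xi_1,\theta_1)\rangle\le Ke^{|v|/2}\int e^{-|v'|}g(\xi',\theta')\,d\xi'd\theta'. \tag{11}$$
Any matrix satisfies $|Ae_\theta|\ge\|A\|\,|\cos(\theta-\theta_A)|$ for some angle $\theta_A$. Since $k>-1$,
$$\int|Ae_\theta|^kd\theta\le K\|A\|^k. \tag{12}$$
These estimates suggest the partition function
$$Q_t(k)=\int e^{-|v|+|v_t|/2}\,\|A_t(\xi)\|^k\,d\xi. \tag{13}$$

Split an interval of length $t+1+s$ into two blocks separated by a unit gap. Then $\|A_{t+1+s}\|\ge\|A_t\|\,|A''A'e|$. Here $A'$ and $A''$ are the Jacobians of the gap and the second block, and $e$ is the direction of the image of the vector most stretched by $A_t$. Average over the noise in the gap only. By (11) and (12), the conditional mean of $Q_{t+1+s}$ is at most $KQ_tQ_s'$, where $Q_s'$ is a copy of $Q_s$. Jensen's inequality gives
$$\langle\ln Q_{t+1+s}\rangle\le\langle\ln Q_t\rangle+\langle\ln Q_s\rangle+\ln K.$$
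By subadditivity the following limit exists:
$$\lambda_q(k)=\lim_{t\to\infty}t^{-1}\langle\ln Q_t(k)\rangle,\qquad k\Lambda\le\lambda_q(k)\le\lambda(k). \tag{14}$$
The lower bound is Jensen's inequality in $\xi$. The upper bound follows from $\langle Q_t\rangle\le Ke^{t\lambda(k)}$. The function $\lambda_q$ is convex, and we define
$$\kappa=-\lim_{k\downarrow-1}\lambda_q(k)\le\Lambda.$$

Next divide $[0,T]$, with $T=N(m+1)$, into $N$ periods, each consisting of a unit gap followed by a block of length $m$. Let $A^{(j)}$ be the Jacobian of block $j$ along the trajectory. The partition functions $Q_m^{(j)}$ of the blocks are independent and identically distributed. Apply (11) and (12) to each gap, starting with the last. For admissible $\nu$ and $0\le a_j\le-k$, this gives
$$\Big\langle\int|R_T|^ke^{|v_T|/2}\prod_j\|A^{(j)}\|^{a_j}d\nu\ \Big|\ \text{blocks}\Big\rangle\le K_\nu K^N\prod_jQ_m^{(j)}(k+a_j), \tag{15}$$
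where $K$ is independent of $m$ and $N$.

For general $t\ge1$, choose the largest $N$ with $T\le t-1$, and put
$$X_t=\int\big(|\delta x_t|^k+|R_t|^ke^{|v_t|/2}\big)d\nu.$$
The function $|\cos\theta|^k$ is integrable and the angular kernel is bounded, so the remaining time $t-T$ costs only a factor depending on $m$. Hence the mean of $X_t/[K^N\prod_jQ_m^{(j)}(k)]$ is bounded in $t$. Given $\eta>0$, choose $m$ large. By the strong law of large numbers, the denominator is eventually smaller than $e^{t(\lambda_q(k)+\eta)}$. This has two consequences.

First, $\int_1^\infty e^{-t(\lambda_q(k)+2\eta)}X_t\,dt$ is almost surely finite. Since $f_t(z)\le e^{-kzt}X_t$, we have $I(z)\ge kz-\lambda_q(k)$. Letting $k\downarrow-1$,
$$I(z)\ge\kappa-z. \tag{16}$$

Second, $X_t\le e^{t(\lambda_q(k)+2\eta)}$ with high probability. Taking $d\nu\propto e^{-|v|}d\xi$ gives the same bound for $Q_t$, up to a constant. The positive part of $t^{-1}\ln Q_t$ is uniformly integrable, and the mean of $t^{-1}\ln Q_t$ tends to $\lambda_q(k)$. Therefore $Q_t(k)\doteq e^{t\lambda_q(k)}$.

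The equilibrium distribution has the same exponent:
$$P_t(k)\equiv\int\|A_t\|^kd\nu_0\doteq e^{t\lambda_q(k)}. \tag{17}$$
The upper bound has just been shown. For the lower bound, put $\ell=\lceil3\ln t\rceil$. Discard from $Q_{\ell+t}$ the trajectories with $|v_0|>t^2$, $|v_\ell|>t$ or $|v_{\ell+t}|>t^{2/3}$. Their mean contribution is at most $K\exp(-t^{4/3}/K)$, which is negligible.

For $|v_0|\le t^2$, the mean of $v_\ell$ is at most $1/t$ in magnitude. So on $|v_\ell|\le t$ the density of $\xi_\ell$ is at most $K$ times that of $\nu_0$. The weighted angular kernel for time $\ell$ is at most $Ke^{K\ell}$. Given the noise after time $\ell$, the retained part of $Q_{\ell+t}$ thus has mean at most $t^Ke^{t^{2/3}}P_t'(k)$, where $P_t'$ is a copy of $P_t$. This proves (17).

## Linear entropy function

The averaged cumulant has a minimum at $k_0$. The central fact about a single flow is that this minimum disappears:
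$$\lambda_q\ \text{is strictly increasing on }(-1,0]. \tag{18}$$
The reason is that a trajectory which never expands appreciably is surrounded by an island of similar ones, and a bounded system has no room for many independent attempts to form such an island.

To prove (18), suppose that $\lambda_q(k+a)\le\lambda_q(k)$ with $-1<k<k+a\le0$. Fix $\eta>0$ and $N$, and let $m\to\infty$. Give each trajectory the weight $|R_T|^kd\nu_0$. By (17), the total weight is at least $e^{Nm\lambda_q(k)-o(m)}$ with high probability.

Use (15) with $a_j=a$ for one block and zero for the others. With high probability, the trajectories with $\|A^{(j)}\|>e^{\eta m}$ have weight at most
$$\exp\big\{m[(N-1)\lambda_q(k)+\lambda_q(k+a)-a\eta]+o(m)\big\},$$
which is negligible. The trajectories with $|v|>T$ at an endpoint of some block or gap have mean weight at most $Ke^{-T^2/K}$, which is also negligible. So with high probability there is a trajectory for which every $\|A^{(j)}\|\le e^{\eta m}$, and $|v|\le T$ at every endpoint.

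The derivatives of orders one to four of a block map have second moments at most $Ke^{\Omega m}$, uniformly in $\xi$ [11]. The constant $\Omega$ does not depend on $N$, and we may take $\Omega\ge\eta$. By Sobolev's inequality on unit cells, the squared supremum of the first two derivatives over the strip $|v|\le T+1$ has mean at most $KTe^{\Omega m}$. With high probability these derivatives are therefore bounded on the strip by $e^{\Omega m}$ for every block. In the same way they are bounded by $e^{\eta m}$ for every gap.

Within a distance $e^{-\Omega m}$ of our trajectory, each of the $2N$ maps then has a Jacobian of norm at most $2e^{\eta m}$. By induction, the disc of radius $e^{-\Omega m}(2e^{\eta m})^{-2N}$ about its initial point stays within that distance. On this disc $\|A_T\|\le(2e^{\eta m})^{2N}$. As $-1<k_0<0$, we find that with high probability
$$\int_{|v|\le T+1}\|A_T\|^{k_0}d\xi\ \ge\ e^{-2\Omega m}(2e^{\eta m})^{-6N}.$$
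The left side has mean at most $KTe^{-J(0)T}$. Choosing $\eta=J(0)/24$ and $N>8\Omega/J(0)$ gives a contradiction. This proves (18), and with it
$$\kappa>-\lambda_q(k_0)\ge J(0).$$

It remains to show that (16) is attained. We claim that for $z\le0$ and any $\nu$, the almost sure bound $I(z)\le\beta$ holds whenever
$$\int\min\big(1,\,e^{zt}/|R_t|\big)\,d\nu\ge e^{-\beta t}\quad\text{with high probability.} \tag{19}$$

Condition on the flow up to time $t$, and put $t'=t+\sqrt t+1$. With probability $1-o(1)$, uniformly in its state, a trajectory meets a caustic before $t'-1$ and satisfies $|R|\le e^{\eta t}|R_t|$ throughout $[t,t']$. The speed of $\delta x$ is at most $|R|$. After the caustic, $|\delta x|$ therefore stays below $e^{zt'}$ for a time at least $e^{-2\eta t}\min(1,e^{zt}/|R_t|)$, when $t$ is large.

By Markov's inequality, with high probability these trajectories carry at least half of the integral in (19). Hence $\int_t^{t'}f_s(z)\,ds\ge\frac12e^{-(\beta+2\eta)t}$ with high probability. The integral in (2) thus diverges almost surely for $a>\beta+2\eta$, which proves the claim.

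For any $\nu$, with high probability half of the particles have $|R_t|\le e^{(\Lambda+\eta)t}$. Then (19) gives $I(z)\le\Lambda-z$.

For $\nu=\nu_0$, fix $-1<k'<k<0$. The part of $P_t(k)$ with $\|A_t\|<1$ is at most $P_t(k')$, and is negligible by (17) and (18). The part with $\|A_t\|>e^{(\Lambda+1)t}$ is at most $e^{k(\Lambda+1)t}$, and is negligible by (14). On the remainder,
$$\min\big(1,\,e^{zt}/|R_t|\big)\ge e^{zt}\|A_t\|^{-1}\ge e^{zt-(1+k)(\Lambda+1)t}\|A_t\|^k.$$
So $I(z)\le-z-\lambda_q(k)+(1+k)(\Lambda+1)$. Letting $k\downarrow-1$ gives $I(z)\le\kappa-z$. Because $I$ is monotone, it suffices to have these bounds for rational $z$. This completes the proof of (A), and shows that the neighbourhoods of caustics alone account for the rate.

## Burst method for the cumulant

Near the transition, two particles spend long periods very close together, interrupted by bursts of separation [13–15]. Their stretching factors can drift apart only in and around these bursts. We will show that the number of bursts is controlled by the stretching of one reference particle. The use of $h_k$ and $H$ as Lyapunov functions for a pair of particles follows Baxendale and Stroock [14].

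In this section and the next, constants are uniform for $\epsilon_c<\epsilon\le\epsilon_1$, where $\epsilon_1$ is fixed but arbitrary.

Take two distinct trajectories, with tangent vectors $R,R'$ driven by $B,B'$. Let $S=(y,w)$ be their separation, with $y$ reduced modulo $L$. It obeys (7) with $dB$ replaced by $dB^S=[U(x,dt)-U(x',dt)]/y$. The variance rate of $B^S$ is $2[C(0)-C(y)]/y^2$, which lies between $2\epsilon^2-Ky^2$ and $2\epsilon^2$. The differences $B-B'$ and $B^S-B'$ have variance rates at most $Ky^2$. For $|y|<L/2$, Itô's formula gives
$$dH(S)=[\Lambda+O(y^2)]\,dt+b(S)\,dB^S. \tag{20}$$

For a small radius $r_1$, define
$$D_t=H(R_t)-H(R_t'),\qquad \Gamma_t=H(R_t')-\ln\min(|S_t|,r_1). \tag{21}$$
Let $W(V,V')$ be the absolute sine of the angle between two vectors. Then $D$ is a martingale whose variance rate is bounded, and is at most $K[W(R,R')^2+y^2]$.

A *quiet phase* starts with $0<|S|\le r_1$ and ends at the first time $\tau$ when $|S|=r_1$. If $r_1$ is small enough, then uniformly in the starting state
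$$\Big\langle\int_0^\tau\big[|S|^{1/2}+W(R,R')^{1/2}+W(S,R')^{1/2}\big]dt\Big\rangle\le K. \tag{22}$$
For the first term, note that $h_{1/2}(S)$ has drift $[\lambda(\frac12)+O(y^2)]h_{1/2}(S)$. Since $\lambda(\frac12)$ is bounded below by a positive constant, this drift is at least $|S|^{1/2}/K$. Dynkin's formula then gives the bound.

For the other terms, use $W(Ae,Ae')=W(e,e')\det A/(|Ae||Ae'|)$. By the Cauchy–Schwarz inequality,
$$\langle W(A_me,A_me')^{1/2}\rangle\le Ke^{m[\lambda(-1)-1/2]}\,W(e,e')^{1/2}.$$
Fix $m$ so that the prefactor is at most $\frac12$. Let $V$ be $R$ or $S$, and let $\tilde V=A'V_t$, where $A'$ is the Jacobian along the second trajectory over $[t,t+m]$. Condition on the past at time $t$, and follow $y$ continuously on the real line. Gronwall's inequality and the bounds on the variance rates give
$$\langle|V_{t+m}-\tilde V|^2\rangle\le K|V_t|^2|S_t|^2.$$
We also have $W(V_{t+m},\tilde V)\le|V_{t+m}-\tilde V|/|\tilde V|$ and $\langle|\tilde V|^{-1}\rangle\le K/|V_t|$. Hence $\langle W(V_{t+m},\tilde V)^{1/2}\rangle\le K|S_t|^{1/2}$.

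By the triangle inequality for $W$, the function $\alpha(t)=\langle W(V_t,R_t')^{1/2}1_{t<\tau}\rangle\le1$ satisfies
$$\alpha(t+m)\le\tfrac12\alpha(t)+K\langle|S_t|^{1/2}1_{t<\tau}\rangle.$$
Integrating over $t$ proves (22). Equations (20) and (22) also give $\Lambda\langle\tau\rangle\le\ln(r_1/|S_0|)+K$, so $\tau$ is finite.

Say that $Y\ge0$ has an *exponential tail* if $\mathrm{Prob}(Y>u)\le Ke^{-u/K}$. By Khasminskii's lemma [16], a bound on the mean of a non-negative additive functional which is uniform in the starting state implies an exponential tail. This applies to the integral in (22). Also, for a continuous martingale $M$ with total quadratic variation $[M]$,
$$\mathrm{Prob}(\sup|M|>u)\le\mathrm{Prob}([M]>u)+2e^{-u/2}.$$

During a quiet phase, $\Gamma$ differs by a bounded amount from $H(R')-H(S)$. The latter has drift $O(y^2)$ and variance rate at most $K[W(S,R')^2+y^2]$. The largest changes of $D$ and $\Gamma$ in a quiet phase therefore have exponential tails. Their total increments satisfy $\langle\Delta D\rangle=0$ and $\langle\Delta\Gamma\rangle\ge-K_0$, with $K_0>0$ *independent of the initial separation*. Set $r_0=r_1e^{-K_0-1}$.

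A *burst* starts with $|S|>r_0$ and ends when $|S|=r_0$. Its duration $\tau'$ satisfies $\langle e^{\tau'/K}\rangle\le K(1+w^2)$, where $w$ is the initial relative velocity. To see this, note that $S$ is itself a diffusion. The noise on $w$ has variance rate $2[C(0)-C(y)]$, which is bounded, and positive for $y\ne0$. The drift of $1+w^2$ is thus at most $K-2w^2$.

While $y\neq0$ the acceleration can be controlled at will, and a point with $y=0$, $w\ne0$ leaves that line immediately. By the support theorem [17] and compactness, the disc $|S|<r_0$ is reached in a fixed time with probability bounded below, uniformly for bounded $w$. The drift inequality and this bound give the exponential moment [18].

During a burst, $D$ and $H(R')-\Lambda t$ are martingales with bounded variance rates. For a burst which starts at $|S|=r_1$, the largest changes of $D$ and $\Gamma$ again have exponential tails. Now $\langle\Delta D\rangle=0$ and $\langle\Delta\Gamma\rangle\ge\ln(r_1/r_0)=K_0+1$.

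Let $T_0$ be the first time when $|S|\le r_0$. After $T_0$ the motion consists of cycles, each a quiet phase followed by a burst, ending at times $T_1,T_2,\dots$. Given the past, each cycle has $\langle\Delta D\rangle=0$ and $\langle\Delta\Gamma\rangle\ge1$, with uniform exponential tails. Using $e^u\le1+u+\frac12u^2e^{|u|}$, we obtain constants $K_1$ and $\mu_0>0$ such that
$$\langle e^{k\Delta D-\mu\Delta\Gamma}\rangle\le1-\mu+K_1(k^2+\mu^2)\le1-\mu/2 \tag{23}$$
whenever $4K_1k^2\le\mu\le\mu_0$.

Take $\mu_0$ small enough that the supremum of this exponential within a cycle has bounded mean. The stage before $T_0$ then contributes a factor at most $K(1+w_0^2)$. Summing the geometric series over cycles,
$$\Big\langle\sup_{t\ge0}e^{kD_t-\mu\Gamma_t}\Big\rangle\le K(1+w_0^2)/\mu. \tag{24}$$

Fix the second trajectory as a reference, and integrate (24) over the first. Almost surely there is a finite random constant $K'$ such that, for all $t$,
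$$\int|R_t|^k\min(|S_t|,r_1)^\mu\,d\nu_0\le K'|R_t'|^{k+\mu}=e^{(k+\mu)\Lambda t+o(t)}.$$

To remove the factor involving $S$, use two references. Every particle is at a distance of at least $|\bar S_t|/2$ from one of them, where $\bar S_t$ is their mutual separation. By (20), $H(\bar S)$ has non-negative drift inside some disc $|\bar S|\le\rho$, whose radius may depend on $\epsilon$. The martingale accumulated inside this disc has a bounded variance rate, so its largest magnitude up to time $t$ is almost surely $o(t)$. Comparing $H(\bar S_t)$ with its value at the last entry into the disc (or at time zero) gives $|\bar S_t|\ge e^{-o(t)}$.

Adding the bounds for the two references gives $\int|R_t|^kd\nu_0\le e^{(k+\mu)\Lambda t+o(t)}$. Take $k<0$ and $\mu=4K_1k^2\le\mu_0$. Then (14) and (17) yield
$$k\Lambda\le\lambda_q(k)\le(k+4K_1k^2)\,\Lambda. \tag{25}$$
The quadratic term is thus of order $\Lambda$ at most, whereas $\lambda''(0)$ stays positive at the transition. Fixing a sufficiently small $|k|$ gives $\kappa>-\lambda_q(k)\ge|k|\Lambda/2$. This is (5) for $\epsilon\le\epsilon_1$.

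For large $\epsilon$, rescale time by $\epsilon^{2/3}$. Equation (7) then has fixed noise and damping $\epsilon^{-2/3}$. Equation (8) and the continuity properties hold down to zero damping, where the Lyapunov exponent is positive [2]. So $J(0)/\Lambda$ has a positive limit as $\epsilon\to\infty$, and $\kappa>J(0)$ completes the proof of (B).

## Stability at the transient lifetime

The same cycles control the spread of the FTLE at finite times. Each cycle adds a bounded conditional mean to the quadratic variation of $D$, so
$$\langle D_t^2\rangle\le K(1+w_0^2)+K\sum_{j\ge0}\mathrm{Prob}(T_j\le t).$$
Equation (23) with $k=0$ and $\mu=\mu_0$ gives
$$\mathrm{Prob}(\Gamma_{T_j}\le j/4)\le K(1+w_0^2)e^{-\mu_0j/4}.$$
If instead $j\ge1$, $T_j\le t$ and $\Gamma_{T_j}>j/4$, then $\sup_{s\le t}H(R_s')>j/4+\ln r_0$. By Doob's inequality, the positive part of this supremum has mean at most $\Lambda t+K(1+\sqrt t)$. Summing over $j$,
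$$\langle D_t^2\rangle\le K\big(1+w_0^2+\Lambda t+\sqrt t\big). \tag{26}$$

Now put $t=st^*$, where $t^*=2\lambda''(0)/\Lambda^2$, and let $\epsilon\downarrow\epsilon_c$. The right side of (26) is $O(\sqrt t)$. Also, $\ln|\delta x_t|-H(R_t)$ is bounded in probability, because $\theta_t$ has a bounded density. For any admissible $\nu$, it follows that
$$[\ln|\delta x_t|-H(R_t')]/\sqrt t\to0$$
in probability, jointly over the flow and the initial point.

The martingale $H(R_t')-\Lambda t$ has quadratic variation $\int2\epsilon^2b^2dt$. Let $\sigma^2$ be the value of $\lambda''(0)$ at $\epsilon_c$, and let $\psi(\theta)$ be a smooth solution of $\mathcal G\psi=2\epsilon^2b^2-\sigma^2$ at $\epsilon_c$. As $\epsilon\downarrow\epsilon_c$, the same $\psi$ satisfies this equation up to a uniformly small error. Itô's formula for $\psi$ shows that the quadratic variation divided by $t$ tends to $\sigma^2$ in probability.

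By the martingale central limit theorem, $H(R_t')/(\sigma\sqrt t)$ tends to a Gaussian variable with mean $\sqrt{2s}$ and unit variance. This limit has no atom at zero. So $f_t(0)$ differs from the indicator of $H(R_t')<0$ by a quantity which tends to zero in probability. The probability of that event tends to $\frac12\mathrm{erfc}\sqrt s$, which proves (C).

## Conclusions

We have found the large-deviation law for stable trajectories in one realisation of the flow (3). It is a straight line of slope $-1$. In the ensemble, the caustic branch appears only below $z=-\frac12$; in a single flow it covers every $z\le0$. The stable fraction decays at a rate between $c\Lambda$ and $\Lambda$, always strictly faster than the ensemble predicts.

The long lifetime $t^*$ found in [1] is real, but near the transition it describes a collective event. By (6), a probability of one quarter for a negative FTLE then means that nearly all particles are stable in one quarter of the flows. This bears on the applications to risk suggested in [1]: in this regime, spreading over initial conditions does not diversify the risk of instability.

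Several questions remain. We have characterised $\kappa$ as a limit and determined its order of magnitude, but have no closed form for it. The equality (4) is proved for equilibrium initial velocities; for particles released from rest we have only the two-sided bounds. All limits are taken at fixed $L$, and the constants depend on the correlation function, so we make no numerical claim about the parameters simulated in [1]. Finally, the proof of (A) rests mainly on bounded transition densities, smoothness and the occurrence of caustics. We expect it to carry over to other noisy chaotic systems with a two-dimensional phase space, but have not shown this.
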